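\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cN{\mathcal N}\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\Re{\operatorname{Re}}\def\Tr{\operatorname{Tr}}\def\fa{\mathfrak a}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title{The optimal exponential bound of the condensation for dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons on the unit torus in the Gross--Pitaevskii regime, with an integrable repulsive interaction of scattering length $\fa/N$. Let $\cN_+$ count the particles outside the condensate. We prove that in low-energy states the expectation of $e^{\kappa\cN_+}$ stays bounded as $N\to\infty$ if and only if $\kappa<\operatorname{arcosh}(1+\pi/(2\fa))$. The bound was previously known for sufficiently small $\kappa$. We also determine the exact threshold for the Gibbs state at every fixed temperature.
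\end{abstract}
\maketitle

\section{Introduction}

In a Bose--Einstein condensate almost all particles share one wave function. Interactions push some particles out of it even at zero temperature, and Bogoliubov's theory predicts the distribution of their number.

In the thermodynamic limit, a proof of condensation for dilute hard spheres has recently been announced \cite{OAI}. In the Gross--Pitaevskii regime much finer information is available: the number of excited particles is of order one and has an exponentially decaying tail. In this paper we find the exact rate of this decay, uniformly in the number of particles.

\subsection{Main results}
Let $\Lambda=\mathbb R^3/\mathbb Z^3$, $\Lambda^*=2\pi\mathbb Z^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. Throughout the paper,
\[
v\in L^1(\mathbb R^3)\ \text{ is non-negative, even and not zero almost everywhere.}
\]
On the symmetric space $L^2_s(\Lambda^N)$ we define, as a quadratic form,
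\begin{equation}
H_N=\sum_{j=1}^N(-\Delta_j)+\sum_{i<j}V(x_i-x_j),\qquad V(x)=\sum_{n\in\mathbb Z^3}N^2v(N(x+n)).
\end{equation}
We write $E_N=\inf\sigma(H_N)$ and $G_N=H_N-E_N$. The scattering length $\fa>0$ of $v$ is given by
\begin{equation}\label{eq:a}
g:=8\pi\fa=\inf\Big\{\int_{\mathbb R^3}2|\nabla\varphi|^2+v(1-\varphi)^2:\ \varphi\in H^1(\mathbb R^3)\text{ real, compactly supported}\Big\}.
\end{equation}
The condensate is $\varphi_0=1$, and $\cN_+=\sum_jQ_j$ with $Q=1-|\varphi_0\ra\la\varphi_0|$.

For the ground state, Lieb and Seiringer \cite{LS} proved $\la\cN_+\ra=o(N)$. Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS1,BBCS2} obtained $\la\cN_+\ra=O(1)$ and justified Bogoliubov's theory. Nam and Rademacher \cite{NR} then proved
\begin{equation}\label{eq:NR}
\la e^{\kappa\cN_+}\ra=O(1)\qquad\text{for sufficiently small }\kappa>0
\end{equation}
for low-lying eigenfunctions and for Gibbs states, when $v\in L^3$ is radial and compactly supported. Behrmann, Brennecke and Rademacher \cite{BBR} extended \eqref{eq:NR} to trapped gases and to low-energy spectral subspaces. Rademacher \cite{R} computed the limit of $\la e^{\kappa\cN_+}\ra$ in the ground state. Both works again need $\kappa$ to be small. For the mean-field regime see \cite{MP}.

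Our main result replaces the smallness condition by the optimal one. Set
\begin{equation}
e_p=\sqrt{p^4+2gp^2},\qquad \alpha_p=\frac{p^2+g-e_p}{g},\qquad
\kappa_c=\operatorname{arcosh}\Big(1+\frac{\pi}{2\fa}\Big).
\end{equation}
The largest $\alpha_p$, $p\in\Lambda_+^*$, occurs at $|p|=2\pi$ and equals $e^{-\kappa_c}$.

\begin{theorem}[Optimal exponential bound for low-energy states]\label{thm:main}
Let $\zeta\ge0$ and let $\psi_N=\mathbf 1(H_N\le E_N+\zeta)\psi_N$ be normalized.
\begin{enumerate}
\item[(i)] For every $0\le\kappa<\kappa_c$ there is $C$, depending only on $v$ and $\kappa$, such that
\[
\la\psi_N,e^{\kappa\cN_+}\psi_N\ra\le Ce^{C\zeta}\qquad\text{for all }N.
\]
\item[(ii)] For fixed $\zeta$ and every choice of the $\psi_N$, we have $\la\psi_N,e^{\kappa_c\cN_+}\psi_N\ra\to\infty$ as $N\to\infty$.
\item[(iii)] If $\psi_N$ is the ground state, then for all $0\le\kappa<\kappa_c$,
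\[
\lim_{N\to\infty}\la\psi_N,e^{\kappa\cN_+}\psi_N\ra=\prod_{p\in\Lambda_+^*}\Big(\frac{1-\alpha_p^2}{1-e^{2\kappa}\alpha_p^2}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Limiting law vs.\ uniform bounds]
The product in (iii) is the generating function of $\cN_+$ in the Bogoliubov vacuum. Coudreuse, Rademacher and Tse \cite{CRT} describe this limiting law, including its tail rate. The limiting law does not imply (i). It concerns the events $\{\cN_+=n\}$ with $n$ fixed, whereas $e^{\kappa\cN_+}$ also detects exponentially rare events with $\cN_+$ of order $N$, where the quadratic approximation fails. The point of (i) is that these events do not lower the threshold.
\end{remark}

\begin{remark}[Assumptions]
We need neither radial symmetry nor finite range (on these assumptions see also \cite{RT}). We do use $v\in L^1$ and translation invariance. Hard cores and trapped gases are not covered.
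\end{remark}

For a self-adjoint $A$, let $\mathbb P_N(A\in I)=\la\psi_N,\mathbf 1_I(A)\psi_N\ra$, with $\psi_N$ the ground state.

\begin{corollary}[Large deviations]\label{cor}
We have
\begin{equation}\label{eq:tail}
\lim_{n\to\infty}\frac1n\log\sup_N\mathbb P_N(\cN_+\ge n)=-\kappa_c .
\end{equation}
Moreover, let $O$ be bounded and self-adjoint on $L^2(\Lambda)$, with $\sigma_O^2:=\sqrt{1+4\fa/\pi}\,\|QO\varphi_0\|^2>0$. Then for small $x>0$,
\begin{equation}\label{eq:ld}
\limsup_{N\to\infty}\frac1N\log\mathbb P_N\Big(\frac1N\sum_{j=1}^NO_j-\la\varphi_0,O\varphi_0\ra>x\Big)\le-\frac{x^2}{2\sigma_O^2}+O(x^3).
\end{equation}
\end{corollary}

An inequality of the form \eqref{eq:ld} was conjectured in \cite[Section 1.1]{NR}. We do not claim that $\sigma_O$ is optimal for every $O$.

We turn to the Gibbs state $\Gamma_{N,\beta}=e^{-\beta H_N}/\Tr e^{-\beta H_N}$. Let $e_*=4\pi^2\sqrt{1+4\fa/\pi}$ be the smallest of the $e_p$, and define $\kappa_\beta$ by
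\begin{equation}\label{eq:kb}
\tanh\frac{\kappa_\beta}2=\frac{4\pi^2}{e_*}\tanh\frac{\beta e_*}{2}.
\end{equation}
It increases from $0$ to $\kappa_c$ as $\beta$ goes from $0$ to $\infty$.

\begin{theorem}[Optimal exponential bound at positive temperature]\label{thm:T}
Let $0<\beta<\infty$. If $0\le\kappa<\kappa_\beta$, then
\begin{equation}\label{eq:semigroup}
\sup_N\big\|e^{\kappa\cN_+/2}e^{-\beta G_N/2}\big\|<\infty
\end{equation}
and, with $s_p^\pm=(e_p/p^2)^{\pm1}\coth(\beta e_p/2)$,
\begin{equation}\label{eq:gen}
\lim_{N\to\infty}\Tr\big[e^{\kappa\cN_+}\Gamma_{N,\beta}\big]=\prod_{p\in\Lambda_+^*}\prod_\pm\Big(1-\tfrac12(e^\kappa-1)(s_p^\pm-1)\Big)^{-1/2}<\infty .
\end{equation}
The trace tends to $\infty$ if $\kappa\ge\kappa_\beta$, and \eqref{eq:semigroup} fails if $\kappa>\kappa_\beta$.
\end{theorem}

All our upper bounds follow from \eqref{eq:semigroup}.

\subsection{Ideas of the proof}
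Let $a_p^*,a_p$ be the creation and annihilation operators of $e^{ipx}$, and put
\[
a_x=\sum_pe^{ipx}a_p,\qquad \cK=\sum_pp^2a_p^*a_p,\qquad t=e^{\kappa/2}.
\]
As in \cite{NR}, and in the tradition of Combes and Thomas \cite{CT}, we conjugate the Hamiltonian with an exponential weight.

\medskip\noindent\emph{Mean-field regime.}
Consider the model $H^{\rm mf}=\cK+\frac g{2N}\sum_{0<|k|\le R}\rho_k^*\rho_k$ with $\rho_k=\sum_je^{-ikx_j}$. Conjugation with $t^{\cN_+}$ turns $\rho_k$ into $S_k+iJ_k$, where $S_k^*=S_{-k}$, $J_k^*=J_{-k}$ and
\begin{equation}\label{eq:J}
2iJ_k=(t-t^{-1})(a_{-k}^*a_0-a_0^*a_k).
\end{equation}
On the $N$-particle space we have $\|J_k\xi\|^2\le\frac N2(t-t^{-1})^2\la\xi,(a_k^*a_k+a_{-k}^*a_{-k}+1)\xi\ra$. Hence
\begin{equation}\label{eq:Jbound}
\frac1{2N}\sum_{0<|k|\le R}J_k^*J_k\le(\cosh\kappa-1)\cN_++C_R .
\end{equation}
The real part of the conjugated interaction is $\frac g{2N}\sum(S_k^*S_k-J_k^*J_k)$. The first square contains all cubic and quartic terms in the excitations, and we drop it, as in Onsager's inequality (see \cite{Se}). This gives
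\begin{equation}\label{eq:gamma}
\Re\big(t^{\cN_+}H^{\rm mf}t^{-\cN_+}\big)\ge\gamma(\kappa)\cN_+-C_R,\qquad\gamma(\kappa):=4\pi^2-g(\cosh\kappa-1).
\end{equation}
The positive zero of $\gamma$ is $\kappa_c$, and \eqref{eq:kb} solves $\partial_\beta\kappa_\beta=\gamma(\kappa_\beta)$ with $\kappa_0=0$. One obtains \eqref{eq:semigroup} by letting the weight grow along this equation, as in Gross's approach to hypercontractivity \cite{Gr}.

\medskip\noindent\emph{Gross--Pitaevskii regime.}
Here the weight $t^{\cN_+}$ distorts the short-range correlations, which costs an energy of order $N$. In \cite{NR,BBR} the correlations are removed by a unitary transformation, and the remaining commutators are absorbed because $\kappa$ is small. We use a non-unitary correction of coupled-cluster type \cite{CK} instead. Its commutator expansion terminates, so it can be computed for all $\kappa$.

Fix cutoffs $M\ge4\pi$ and $R\ge10M$. Let $\omega$ be the minimizer of
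\begin{equation}\label{eq:I}
\mathcal I(\omega)=\int_\Lambda2|\nabla\omega|^2+V(1-\omega)^2
\end{equation}
among real $\omega\in H^1(\Lambda)$ with $\widehat\omega(k)=0$ for $|k|\le R$. We split the field operator as
\[
a_x=a_0+w_x+h_x,\qquad w_x=\sum_{0<|p|\le M}e^{ipx}a_p,\qquad h_x=\sum_{|p|>M}e^{ipx}a_p,
\]
and set
\[
u_x^\pm=t^{\pm1}a_0+w_x,\qquad a_x^\pm=u_x^\pm+h_x,\qquad P_{xy}^\pm=u_x^\pm u_y^\pm .
\]
The corrected weight is
\begin{equation}\label{eq:T}
T_\kappa=e^{-Z_\kappa}e^{\kappa\cN_+/2},\qquad Z_\kappa=-\frac12\iint\omega(x-y)\,h_x^*h_y^*\,(P_{xy}^+-P_{xy}^-)\,dx\,dy .
\end{equation}
Note that $T_0=1$. With $\cD=\sum_p|p|^{1/2}a_p^*a_p$, the analogue of \eqref{eq:gamma} reads as follows.

\begin{proposition}\label{prop}
Let $0<\delta<1$. There are $c>0$ and $M$ such that, for every sufficiently large $R$, there is a constant $C$ with
\begin{equation}\label{eq:key}
\Re\big(T_\kappa H_NT_\kappa^{-1}\big)\ge E_N+(\gamma(\kappa)-\delta)\cN_++c\,\cD-C
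\end{equation}
as quadratic forms, for all sufficiently large $N$ and all $\kappa\in[0,\kappa_c]$.
\end{proposition}

To prove it we complete one square in the interaction and one in the kinetic energy. For $\kappa=0$ this technique appears in \cite{FS,Br,BBCO}. What remains is a soft interaction, to which the mean-field argument applies.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{sec:prel} contains estimates on $\omega$ and on operators like $Z_\kappa$. Proposition \ref{prop} is proved in Section \ref{sec:prop}, and the main results in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

All estimates are uniform in $\kappa\in[0,\kappa_c]$. Constants $C$ depend only on $v$. Constants $C_M$ may also depend on $M$, and $C_R$ on $M$ and $R$. The symbol $\eta$ stands for any quantity of the form $C_MR^{-1/2}$. We choose first $M$, then $R$, then $N$ large; in particular $\eta\le1/2$.

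\subsection{The scattering solution}
The functional \eqref{eq:I} is coercive and strictly convex on the admissible functions, so $\omega$ exists, is unique and is even. Put
\[
f=1-\omega,\qquad W(x)=\sum_{|k|\le R}\widehat{Vf}(k)e^{ikx},\qquad g_N=N\int Vf=N\widehat W(0).
\]

\begin{lemma}\label{lem:scat}
We have $0\le g_N\le\|v\|_1$ and
\begin{gather}
\int V(1+f^2+\omega^2)\le\frac CN,\qquad|\widehat\omega(k)|\le\frac C{Nk^2},\qquad\|\omega\|_2\le\frac{C}{NR^{1/2}},\label{eq:om1}\\
-2\Delta\omega=Vf-W,\qquad2|\nabla\omega|^2=\omega(Vf-W)+\Delta(\omega^2).\label{eq:om2}
\end{gather}
For fixed $R$ and $|k|\le R$, we have $N\widehat W(k)\to g$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:om2} is the Euler--Lagrange equation. It holds against all test functions in $H^1\cap L^2(V\,dx)$. Testing with $\omega$ times a smooth function gives the second identity. Testing with $\omega$ gives $g_N=N\mathcal I(\omega)\le N\mathcal I(0)=\|v\|_1$. This implies the first bound in \eqref{eq:om1}. The others follow from $2k^2|\widehat\omega(k)|\le\|Vf\|_1\le C/N$.

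Let $\varphi$ be admissible in \eqref{eq:a}. By truncation we may assume $0\le\varphi\le1$. Removing the modes $|k|\le R$ from $\varphi(N\cdot)$ changes it uniformly by $O(N^{-3})$ and lowers its kinetic energy. Using the result as a trial function gives $\limsup g_N\le g$.

Conversely, let $0\le\chi\le1$ be smooth, supported inside the unit cell and equal to $1$ near $0$. Take $\varphi=(\chi\omega)(\cdot/N)$ in \eqref{eq:a}. Since $\|\nabla(\chi\omega)\|_2\le\|\nabla\omega\|_2+C/N$ and $(1-\chi\omega)^2\le\chi f^2+1-\chi$, we get $g\le g_N+o(1)$.

Finally, by the Cauchy--Schwarz inequality,
\[
|N\widehat W(k)-g_N|^2\le C\int v(x)|e^{-ikx/N}-1|^2dx\to0.\qedhere
\]
\end{proof}

\subsection{Preliminary estimates}
Let $\cN_H=\int h_x^*h_x\,dx$ and $\cD_H=M^{3/2}\sum_{|p|>M}|p|^{1/2}a_p^*a_p$, so that $\cD_H\ge M^2\cN_H$. For an $N$-particle vector $\xi$ we write $\la A\ra=\la\xi,A\xi\ra$. By $\cR$ we denote any real number with
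\[
|\cR|\le\eta\la\cN_H\ra+C_R\|\xi\|^2 .
\]
In expressions depending on $x$ and $y$, the functions $V,W,f,\omega$ are evaluated at $x-y$. For operator families $F_{xy},F'_{xy}$ we set
\[
\la F\xi,F'\xi'\ra_V=\iint V\,\la F_{xy}\xi,F'_{xy}\xi'\ra\,dx\,dy .
\]

A \emph{low pair} is a family
\[
\Phi_{xy}=\sum_{|p|,|q|,|r|,|s|\le M}c^{rs}_{pq}\,e^{ipx+iqy}a_ra_s,\qquad|c_{pq}^{rs}|\le C_M .
\]
It commutes with $h$ and $h^*$, and $\|\Phi_{xy}\xi\|\le C_MN\|\xi\|$. Its derivatives are again low pairs. Define
\[
Z[\Phi]=-\frac12\iint\omega\,h_x^*h_y^*\Phi_{xy},\qquad\text{so that}\qquad Z_\kappa=Z[P^+-P^-].
\]
In each of $x$ and $y$, the product $\omega\Phi$ contains only frequencies larger than $R-M$. So $h^*$ may be replaced by $a^*$ here.

The operators $Z[\Phi]$ commute with each other and raise $\cN_H$ by two. They have the form $\sum_{r,s}\Gamma_{rs}^*a_ra_s$, where $\Gamma_{rs}$ annihilates two high modes with a kernel of $L^2$-norm at most $\eta/N$. Therefore
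\begin{equation}\label{eq:Z}
\|Z[\Phi]\xi\|\le\eta\|(\cN_H+1)\xi\|,\qquad|\la Z[\Phi]\ra|\le\eta\la\cN_H+1\ra .
\end{equation}

Since $V\in L^1$, $\omega\in H^1$ and $\int V\omega^2<\infty$, the operators $Z[\Phi]$, $Z[\Phi]^*$ and $\cN_+$ act boundedly on the form domain of $H_N$ for each $N$. Smooth functions are a form core \cite{Si}, so the computations below may be done on smooth vectors.

\begin{lemma}\label{lem:conj}
Let $Z=Z[\Phi]$ with $\Phi_{xy}=\Phi_{yx}$, and put $\theta_x=[h_x,Z]$ and $\vartheta_x=[Z^*,u_x^-]$. Then
\begin{align*}
e^{-Z}a_x^+a_y^+e^Z&=a_x^+a_y^+-\omega\Phi_{xy}+\cE_{xy}^+,&\cE^+_{xy}&=\theta_xa_y^++\theta_ya_x^++\theta_x\theta_y,\\
e^{Z^*}a_x^-a_y^-e^{-Z^*}&=a_x^-a_y^-+\cE_{xy}^-,&\cE^-_{xy}&=\vartheta_xa_y^-+\vartheta_ya_x^-+[u_x^-,\vartheta_y]+\vartheta_x\vartheta_y .
\end{align*}
Split $a^\pm=u^\pm+h$ in $\cE^\pm$. Then every summand $F$ satisfies, for every low pair $\Phi'$,
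\begin{equation}\label{eq:E}
\|F\xi\|_V^2\le\eta\la\cN_H+1\ra,\qquad|\la f\Phi'\xi,F\xi\ra_V|\le\eta\la\cN_H+1\ra .
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta_x=-\int\omega\,h_y^*\Phi_{xy}\,dy$ and $\vartheta_x=\sum_{r,s}[a_r^*a_s^*,u_x^-]\Gamma_{rs}$. These commute with $Z$ and $Z^*$, respectively. Hence
\[
e^{-Z}a_x^+e^Z=a_x^++\theta_x,\qquad e^{Z^*}a_x^-e^{-Z^*}=a_x^-+\vartheta_x .
\]
Together with $[h_x,\theta_y]=-\omega\Phi_{xy}$, this gives the two identities.

On vectors with at most $N$ particles, and uniformly in $x,y$,
\begin{gather}
\|\theta_x\xi\|\le\eta\|(\cN_H+1)^{1/2}\xi\|,\label{eq:theta}\\
\|\vartheta_x\xi\|\le\eta N^{-1/2}\|\cN_H\xi\|,\qquad\|[u_x^-,\vartheta_y]\xi\|\le\eta N^{-1}\|\cN_H\xi\|.\notag
\end{gather}
We combine these bounds with $\int V\le C/N$, $\int(a_y^\pm)^*a_y^\pm\,dy\le CN$ and $\cN_H\le N$. For every summand other than $\theta_xu_y^+$ and $\theta_yu_x^+$, they give
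\[
\|F\xi\|_V\le\eta N^{-1/2}\|(\cN_H+1)\xi\| .
\]
This implies the first bound in \eqref{eq:E}. For the second, note that $\|f\Phi'\xi\|_V\le C_MN^{1/2}\|\xi\|$, that $\Phi'$ preserves $\cN_H$, and that $F$ changes $\cN_H$ by a fixed integer $j$ with $|j|\le4$. With $\xi_n=\mathbf 1(\cN_H=n)\xi$ we get
\[
|\la f\Phi'\xi,F\xi\ra_V|\le\eta\sum_n(n+1)\|\xi_{n+j}\|\|\xi_n\|\le\eta\la\cN_H+1\ra .
\]

For $F=\theta_xu_y^+$, the first bound in \eqref{eq:E} follows directly from \eqref{eq:theta}, and the pairing with $f\Phi'$ vanishes. Indeed, $\theta_x$ has only frequencies larger than $R-M>3M$, and the other factors have total frequency at most $3M$. So the integral over simultaneous translations of $x$ and $y$ is zero. The term $\theta_yu_x^+$ is the same.
\end{proof}

For the kinetic energy we need the vector-valued operators
\[
B_x[\Phi,\Phi']=\int h_y^*\big(\nabla\omega\,\Phi_{xy}+\omega\,\Phi'_{xy}\big)\,dy ,
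\]
where $\Phi$ is a low pair and $\Phi'$ is a triple of low pairs. The bound \eqref{eq:theta} also holds for $B_x[0,\Phi']$.

\begin{lemma}\label{lem:B}
For $B_x=B_x[\Phi,\Phi']$,
\begin{align}
\int\|B_x\xi\|^2dx&=\frac12\iint Vf\omega\,\|\Phi_{xy}\xi\|^2+\cR,\label{eq:B1}\\
\int\|(\nabla h_x+B_x)\xi\|^2dx&\ge\frac12\la\cD_H\ra+\cR.\label{eq:B2}
\end{align}
Moreover, for every low pair $\Phi$, and with suitable $\Phi',\Phi''$ in each line,
\begin{align}
\iint(Vf-W)h_x^*h_y^*\Phi_{xy}&=2\int\nabla h_x^*\cdot B_x[\Phi,\Phi']+Z[\Phi''],\label{eq:B3}\\
[\cK,Z[\Phi]]&=-\frac12\iint(Vf-W)h_x^*h_y^*\Phi_{xy}+\int\nabla h_x^*\cdot B_x[0,\Phi']+Z[\Phi''].\label{eq:B4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:om1}, we have $B_x=\sum_{|l|>R-M}e^{ilx}B_l$ with
\[
B_l=\sum_{|p|,|q|,|r|,|s|\le M}c_{l,pq}^{rs}\,a_{p+q-l}^*a_ra_s,\qquad|c_{l,pq}^{rs}|\le\frac{C_M}{N|l|}.
\]
We normal order the high modes in $\sum_lB_l^*B_l$. The normal-ordered part has expectation at most $C_MR^{-2}\la\cN_H\ra$ in absolute value. The contraction is
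\[
\iint|\nabla\omega|^2\|\Phi\xi\|^2+\nabla(\omega^2)\cdot\Re\la\Phi\xi,\Phi'\xi\ra+\omega^2\|\Phi'\xi\|^2 .
\]
Insert the second identity of \eqref{eq:om2}, and integrate by parts to remove all derivatives from $\omega^2$. Apart from the main term in \eqref{eq:B1}, everything is bounded by
\[
C_MN^2\big(\|\omega\|_2^2+\|\omega\|_2\|W\|_2\big)\|\xi\|^2\le C_R\|\xi\|^2 .
\]

For $|l|>M$ we have
\[
\|(il\,a_l+B_l)\xi\|^2\ge(M/|l|)^{3/2}\big(\tfrac12l^2\|a_l\xi\|^2-\|B_l\xi\|^2\big).
\]
Since $\|B_l\xi\|^2\le C_M|l|^{-2}\la\cN_H+1\ra$ and $\sum_{|l|>R/2}|l|^{-7/2}\le CR^{-1/2}$, summing over $l$ gives \eqref{eq:B2}.

Integration by parts in $x$ shows that
\begin{equation}\label{eq:ibp}
\iint h_x^*h_y^*\,\nabla\omega\cdot\Phi'=-\int\nabla h_x^*\cdot B_x[0,\Phi']+2Z[\nabla_x\cdot\Phi'].
\end{equation}
For \eqref{eq:B3}, write $Vf-W=-2\Delta\omega$, integrate by parts once, and apply \eqref{eq:ibp}. For \eqref{eq:B4}, apply \eqref{eq:ibp} to the middle term of
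\[
[\cK,Z[\Phi]]=-\frac12\iint h_x^*h_y^*\Big(-2\Delta\omega\,\Phi-2\nabla\omega\cdot(\nabla_x-\nabla_y)\Phi+\omega\big([\cK,\Phi]-(\Delta_x+\Delta_y)\Phi\big)\Big).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Write $Z=Z_\kappa$ and $\cH(\xi)=\Re\la T_\kappa^*\xi,H_NT_\kappa^{-1}\xi\ra$. On the $N$-particle space, $t^{\cN_+}$ is a multiple of $t^{-a_0^*a_0}$. Conjugation with the latter sends $a_x$ to $a_x^+$ and $a_x^*$ to $(a_x^-)^*$. Also $[[\cK,Z],Z]=0$. Lemma \ref{lem:conj} therefore gives the exact formula
\begin{equation}\label{eq:H}
\cH(\xi)=\la\cK\ra+\Re\la[\cK,Z]\ra+\tfrac12\Re\la Y^-\xi,Y^+\xi\ra_V ,
\end{equation}
where
\begin{equation}\label{eq:Y}
Y^\pm=fP^\pm+D+m^\pm+\cE^\pm,\qquad D_{xy}=h_xh_y+\omega P^-_{xy},\qquad m^\pm_{xy}=u_x^\pm h_y+u_y^\pm h_x .
\end{equation}
The choice \eqref{eq:T} is made so that the same $D$ appears in $Y^+$ and in $Y^-$. Since $m^+-m^-=(t-t^{-1})a_0(h_x+h_y)$, the remainders $r^\pm=m^\pm+\cE^\pm$ satisfy
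\begin{equation}\label{eq:r}
\|(r^+-r^-)\xi\|_V^2\le C\la\cN_H+1\ra .
\end{equation}
We will use repeatedly that $4\Re\la X,X'\ra=\|X+X'\|^2-\|X-X'\|^2$.

\subsection{Rough bounds}
Let $\cA(\xi)=\la\cK\ra+\|h_xh_y\xi\|_V^2+N\|\xi\|^2$.

\begin{lemma}\label{lem:rough}
There is $C_0$, depending only on $v$, such that for $R$ and $N$ large,
\[
\cH\ge\tfrac12\cK-C_0N,\qquad\cH\ge\tfrac14\cA-C_MN,\qquad\pm\cH\le C_M\cA .
\]
\end{lemma}

\begin{proof}
The low pair $\Theta=P^+-P^-=(t^2-t^{-2})a_0^2+(t-t^{-1})a_0(w_x+w_y)$ satisfies
\[
\sup_z\int\|\Theta_{x,x-z}\xi\|^2dx\le CN^2\|\xi\|^2,
\]
with $C$ independent of $M$. By \eqref{eq:om1} and \eqref{eq:r}, it follows that $\|(Y^+-Y^-)\xi\|_V^2\le CN\|\xi\|^2$.

By \eqref{eq:B3} and \eqref{eq:B4},
\[
\Re\la[\cK,Z]\ra=2\Re\int\la\nabla h_x\xi,B_x[-\Theta/2,\Phi']\xi\ra+\cR .
\]
By Cauchy--Schwarz and \eqref{eq:B1}, this is at most $\frac12\la\cK\ra+CN\|\xi\|^2$ in absolute value. Thus
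\[
\cH(\xi)\ge\tfrac12\la\cK\ra+\tfrac18\|(Y^++Y^-)\xi\|_V^2-C_0N\|\xi\|^2 ,
\]
which gives the first claim. The other two follow from these estimates and from $\|(Y^\pm-h_xh_y)\xi\|_V^2\le C_MN\|\xi\|^2$.
\end{proof}

\subsection{Analysis at bounded kinetic energy of the low modes}
Let $\cK_L=\sum_{|p|\le M}p^2a_p^*a_p$.

\begin{lemma}\label{lem:fine}
Let $\ell\ge1$ and $\xi=\mathbf 1(\cK_L\le2\ell N)\xi$. For $R$ and $N$ large,
\[
\cH(\xi)\ge\Big\la\frac{g_NN}2+\cK_L+\frac12\cD_H-C\ell M\cN_H-\Big(g(\cosh\kappa-1)+\frac\delta2\Big)\cN_+-C_R\Big\ra .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the square in the interaction.}
We expand $\la Y^-\xi,Y^+\xi\ra_V$ using \eqref{eq:Y}. By \eqref{eq:r},
\[
\Re\la(D+r^-)\xi,(D+r^+)\xi\ra_V\ge-\tfrac14\|(r^+-r^-)\xi\|_V^2\ge-C\la\cN_H+1\ra .
\]
The pairings of $\cE^\pm$ with $fP^\mp$ contribute $\cR$, by \eqref{eq:E}. In the remaining terms we use $f^2+f\omega=f$. The result is
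\begin{equation}\label{eq:step1}
\Re\la Y^-\xi,Y^+\xi\ra_V\ge\iint Vf\omega\,\|P^-\xi\|^2+\Re\iint Vf\,\la I_{xy}\ra-C\la\cN_H\ra+\cR,
\end{equation}
where
\[
I=(P^-)^*P^++(P^-)^*m^++(m^-)^*P^++(P^-)^*h_xh_y+h_x^*h_y^*P^+ .
\]

\emph{Step 2: the square in the kinetic energy.}
Write $Vf=W+(Vf-W)$. Every monomial in the first three terms of $I$ has frequency at most $2M$ in $x$ or in $y$, so it integrates to zero against $Vf-W$. The last two terms contribute
\[
\frac12\Re\iint(Vf-W)\la h_x^*h_y^*(P^++P^-)\ra
\]
to $\cH(\xi)$. When we add $\Re\la[\cK,Z]\ra$, the part with $P^+$ cancels by \eqref{eq:B4}. By \eqref{eq:B3}, the sum equals
\[
2\Re\int\la\nabla h_x\xi,B_x\xi\ra+\cR,\qquad B_x=B_x[P^-,\Phi'],
\]
for some $\Phi'$. Now \eqref{eq:B1} and \eqref{eq:B2} give
\begin{align*}
\la\cK\ra+2\Re\int\la\nabla h_x\xi,B_x\xi\ra&=\la\cK_L\ra+\int\|(\nabla h_x+B_x)\xi\|^2-\int\|B_x\xi\|^2\\
&\ge\la\cK_L\ra+\frac12\la\cD_H\ra-\frac12\iint Vf\omega\,\|P^-\xi\|^2+\cR .
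\end{align*}
The last integral cancels the contribution of the first term in \eqref{eq:step1}. Hence
\begin{equation}\label{eq:step2}
\cH(\xi)\ge\la\cK_L\ra+\frac12\la\cD_H\ra+\frac12\Re\iint W\la I_{xy}\ra-C\la\cN_H\ra+\cR .
\end{equation}

\emph{Step 3: the soft interaction.}
Define
\[
\sigma(x)=(u_x^-)^*h_x,\qquad\tau(x)=h_x^*u_x^+,\qquad\varrho(x)=(u_x^-)^*u_x^++\sigma(x)+\tau(x).
\]
Then $I_{xy}$ is the normal ordering of $\varrho(x)\varrho(y)-\tau(x)\sigma(y)-\tau(y)\sigma(x)$. The Fourier coefficients $\varrho_k,\sigma_k,\tau_k$ are second quantizations of one-body operators of norm at most $C$. Normal ordering therefore changes a product of two of them by an operator of norm at most $CN$. Since $|\widehat W|\le C/N$, we obtain
\begin{equation}\label{eq:soft}
\frac12\Re\iint W\la I_{xy}\ra\ge\sum_{|k|\le R}\widehat W(k)\Re\Big\la\frac12\varrho_{-k}\varrho_k-\tau_{-k}\sigma_k\Big\ra-C_R\|\xi\|^2 .
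\end{equation}

Because $\sum_{0<|p|\le M}p^{-2}\le CM$, we have
\[
u_x^\pm(u_x^\pm)^*\le C(a_0^*a_0+M\cK_L+M^3).
\]
On the vector $h_x\xi$ the right side is at most $C\ell MN$, provided $N\ge M^2$. By Cauchy--Schwarz and Parseval's identity,
\[
\sum_k|\widehat W(k)|\,|\la\tau_{-k}\sigma_k\ra|\le\frac CN\sum_\pm\int\|(u_x^\pm)^*h_x\xi\|^2dx\le C\ell M\la\cN_H\ra .
\]

Next, $\varrho_0=N-\cN_H$. So the term $\frac12\widehat W(0)\varrho_0^2$ is at least $g_NN/2-g_N\cN_H$. For $k\ne0$ we use
\[
\varrho(x)-\varrho(x)^*=(t-t^{-1})\big((w_x+h_x)^*a_0-a_0^*(w_x+h_x)\big).
\]
It shows that $\varrho_k=S_k+iJ_k$ with $S_k^*=S_{-k}$ and with $J_k$ exactly as in \eqref{eq:J}. Thus
\[
\Re\,\varrho_{-k}\varrho_k=S_k^*S_k-J_k^*J_k\ge-J_k^*J_k .
\]
By Lemma \ref{lem:scat}, for large $N$ we have $0\le N\widehat W(k)\le g+o(1)$ for all $|k|\le R$. Now \eqref{eq:Jbound} gives
\[
\frac12\sum_{0<|k|\le R}\widehat W(k)\Re\,\varrho_{-k}\varrho_k\ge-\Big(g(\cosh\kappa-1)+\frac\delta2\Big)\cN_+-C_R .
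\]
Inserting these bounds into \eqref{eq:soft} and \eqref{eq:step2} proves the lemma.
\end{proof}

\subsection{Upper bound on the ground state energy}

\begin{lemma}\label{lem:up}
For large $R$ we have $E_N\le g_NN/2+C_R$.
\end{lemma}

\begin{proof}
Take $\xi=e^{Z[a_0^2]}\varphi_0^{\otimes N}\neq0$, and use Lemma \ref{lem:conj} with $t=1$ and $\Phi=a_0^2$. Then $w_x\xi=0$ and $h_x\xi=\theta_x\xi$. By \eqref{eq:theta}, $\la\cN_H\ra\le\eta^2\la\cN_H+1\ra$, and so $\la\cN_H\ra\le\|\xi\|^2$.

Since $\nabla h_x\xi=-B_x[a_0^2,0]\xi$, the identity \eqref{eq:B1} gives
\[
\la\cK\ra\le\frac12\|a_0^2\xi\|^2\int Vf\omega+C_R\|\xi\|^2 .
\]
Moreover $a_xa_y\xi=(fa_0^2+\theta_xu_y^++\theta_yu_x^++\theta_x\theta_y)\xi$, so \eqref{eq:E} gives
\[
\frac12\|a_xa_y\xi\|_V^2\le\frac12\|a_0^2\xi\|^2\int Vf^2+C_R\|\xi\|^2 .
\]
Add the two bounds, and use $\int V(f\omega+f^2)=g_N/N$ and $\|a_0^2\xi\|\le N\|\xi\|$.
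\end{proof}

\subsection{Conclusion of Proposition \ref{prop}}
Fix $\ell=4(C_0+\|v\|_1+4\pi^2)$. Then fix $M$ so large that $C\ell M\le M^2/4$ in Lemma \ref{lem:fine}; this gives $C\ell M\cN_H\le\frac14\cD_H$. The operator $\cK_L+\frac14\cD_H$ dominates both $4\pi^2\cN_+$ and $\frac14\cD$. A convex combination gives
\[
\cK_L+\tfrac14\cD_H\ge(4\pi^2-\delta/2)\cN_++2c\,\cD,\qquad c=\delta/(64\pi^2).
\]
So on the range of $\mathbf 1(\cK_L\le2\ell N)$ we have
\[
\cH\ge\cB:=\frac{g_NN}2+(\gamma(\kappa)-\delta)\cN_++2c\,\cD-C_R .
\]
On the range of $\mathbf 1(\cK_L\ge\ell N)$, Lemma \ref{lem:rough} gives $\cH\ge\frac14\cK+(\|v\|_1+4\pi^2)N\ge\cB$.

We join the two regions by the IMS formula in Fock space (cf.\ \cite{LNSS}). Choose Lipschitz functions with $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ on $[2\ell,\infty)$ and $\chi_2=0$ on $[0,\ell]$. Put $\xi_n=\mathbf 1(\cK_L=n)\xi$ for $n\in4\pi^2\mathbb N_0$. For the Hermitian form associated with $\cH$,
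\[
\cH(\xi)=\sum_{j=1}^2\cH\big(\chi_j(\cK_L/N)\xi\big)+\frac12\sum_{j,n,n'}\big(\chi_j(n/N)-\chi_j(n'/N)\big)^2\cH(\xi_n,\xi_{n'}).
\]
Each monomial in \eqref{eq:H} contains at most six low-mode operators, so only $|n-n'|\le6M^2$ contributes. Both $\cA$ and $\cB$ commute with $\cK_L$, and $\pm\cH\le C_M\cA$. Hence $\cH\ge\cB-C_MN^{-2}\cA$.

Multiply this inequality by $1-1/N$, and add $1/N$ times the bound $\cH\ge\frac14\cA-C_MN$. For large $N$ we get $\cH\ge(1-1/N)\cB-C_M$. Since $\cB\le CN+2c\,\cD$, Lemma \ref{lem:up} now yields \eqref{eq:key}. \qed

\section{Proof of main theorems}\label{sec:main}

\subsection{The exponential bounds}
We first prove \eqref{eq:semigroup}. Since $\cN_+\le N$, only large $N$ matter. Choose $0<\nu<1$ such that $k(s):=\kappa_{\nu s}$ satisfies $k(\beta)>\kappa$. For $0\le s\le\beta$ and some $\delta\in(0,1)$,
\[
\dot k=\nu\gamma(k)\le\gamma(k)-2\delta .
\]
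Fix $M$ as in Proposition \ref{prop}, and put $\xi(s)=T_{k(s)}e^{-sG_N/2}\psi$. Then $\xi(0)=\psi$. As all operators $Z[\Phi]$ commute,
\[
\dot TT^{-1}=-\dot Z+\tfrac12\dot k\big(\cN_++[\cN_+,Z]\big)=\tfrac12\dot k\,\cN_++Z[\Phi]
\]
for some low pair $\Phi$. By \eqref{eq:Z} and \eqref{eq:key}, for $R$ large,
\[
\frac d{ds}\|\xi(s)\|^2\le\big(\dot k+\eta-\gamma(k)+\delta\big)\la\xi(s),\cN_+\xi(s)\ra+C_R\|\xi(s)\|^2\le C_R\|\xi(s)\|^2 .
\]
Thus $\|\xi(\beta)\|^2\le e^{C_R\beta}\|\psi\|^2$.

With $\mu=(k(\beta)-\kappa)/2>0$ and $Z=Z_{k(\beta)}$, we have
\[
e^{\kappa\cN_+/2}e^{-\beta G_N/2}\psi=e^{-\mu\cN_+}e^Z\xi(\beta).
\]
We bound $e^{-\mu\cN_+}e^Z$ by a Gr\"onwall argument like the one in \cite[Section 4.1]{NR}. For $0\le s\le1$, the operator $e^{-s\mu\cN_+}Ze^{s\mu\cN_+}$ is again of the form $Z[\Phi]$. So $\phi(s)=e^{-s\mu\cN_+}e^{sZ}\phi(0)$ satisfies
\[
\frac d{ds}\|\phi(s)\|^2\le2(\eta-\mu)\la\phi(s),\cN_+\phi(s)\ra+2\eta\|\phi(s)\|^2\le\|\phi(s)\|^2
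\]
if $R$ is large. This proves \eqref{eq:semigroup}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Choose $\beta$ with $\kappa<\kappa_\beta$, and apply \eqref{eq:semigroup} to $e^{\beta G_N/2}\psi_N$. The norm of this vector is at most $e^{\beta\zeta/2}$.
\end{proof}

As in \cite{LNSS}, we identify $L_s^2(\Lambda^N)$ with the subspace $\{\cN_+\le N\}$ of the Fock space $\mathcal F_+$ of the nonzero modes. Proposition \ref{prop} at $\kappa=0$ gives, for large $N$,
\begin{equation}\label{eq:coercive}
G_N\ge c\,\cD-C .
\end{equation}
On $\mathcal F_+$ we have $\Tr e^{-s\cD}=\prod_p(1-e^{-s|p|^{1/2}})^{-1}<\infty$ for all $s>0$. By the min--max principle, $\Tr e^{-sG_N}$ is bounded for large $N$, and it is at least $1$. For $\beta'<\beta$ it follows that
\begin{equation}\label{eq:gibbs}
\Tr\big[e^{\kappa\cN_+}\Gamma_{N,\beta}\big]\le\big\|e^{\kappa\cN_+/2}e^{-\beta'G_N/2}\big\|^2\,\Tr e^{-(\beta-\beta')G_N}.
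\end{equation}
Hence the left side is bounded in $N$ whenever $\kappa<\kappa_\beta$.

\subsection{Convergence to Bogoliubov theory}
To show optimality we identify the limiting states. On $\mathcal F_+$ let
\[
A_p=(1-\alpha_p^2)^{-1/2}(a_p+\alpha_pa_{-p}^*),\qquad\mathbb H=\sum_{p\in\Lambda_+^*}e_pA_p^*A_p .
\]
Since $\alpha\in\ell^2$, there is a normalized vector $\Omega_B$, unique up to a phase, that is annihilated by all $A_p$. Convergence results of the following kind are known under stronger assumptions on $v$, with rates \cite{BBCS1,BLN}. We give a short proof that covers our potentials.

\begin{lemma}\label{lem:bog}
For every $\beta>0$, we have $e^{-\beta G_N}\to e^{-\beta\mathbb H}$ in trace norm. Here $e^{-\beta G_N}$ is extended by zero to $\mathcal F_+$.
\end{lemma}

\begin{proof}
\emph{Step 1: equation of motion.}
Fix $p\ne0$ and let $b_p=N^{-1/2}a_0^*a_p$. Let $G_N\psi=\lambda\psi$ with $\|\psi\|=1$ and $\lambda\le\zeta$. In this step constants may depend on $p$ and $\zeta$. We claim that, as $N\to\infty$,
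\begin{equation}\label{eq:eom}
\begin{aligned}
(G_N+1)^{-1}\big[(G_N-\lambda)b_p+(p^2+g)b_p+gb_{-p}^*\big]\psi&\to0,\\
(G_N+1)^{-1}\big[(G_N-\lambda)b_p^*-(p^2+g)b_p^*-gb_{-p}\big]\psi&\to0 .
\end{aligned}
\end{equation}
Let $\phi=(G_N+1)^{-1}\phi_0$ with $\|\phi_0\|=1$. Take new cutoffs $M>|p|$ and $R$, and write $u_x=a_0+w_x$. By \eqref{eq:coercive} and $E_N\le CN$, both $\xi=\phi$ and $\xi=\psi$ satisfy
\begin{equation}\label{eq:apriori}
\la\cK\ra+\|a_xa_y\xi\|_V^2\le CN,\qquad\la\cN_H\ra\le CM^{-1/2}.
\end{equation}
Put $X=a_0^*a_p$ and $\widetilde X=X+Z[\Phi^1]+Z[\Phi^2]^*$, with the low pairs
\[
\Phi^1=[u_xu_y,X]=(u_x+u_y)a_p,\qquad\Phi^2=[u_xu_y,X^*]=(e^{ipx}u_y+e^{ipy}u_x)a_0 .
\]
The part of Lemma \ref{lem:conj} that is linear in $Z$, at $t=1$, gives
\[
[a_xa_y,\widetilde X]=f\Phi^1+r^1,\qquad[a_xa_y,\widetilde X^*]=f\Phi^2+r^2 .
\]
Here $r^1$ consists of $(h_x+h_y)a_p$ and of summands of $\cE^\pm$. Likewise $r^2$ consists of $(e^{ipx}h_y+e^{ipy}h_x)a_0$ and of such summands. By \eqref{eq:E} and \eqref{eq:apriori},
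\[
\|r^j\xi\|_V\le\varepsilon:=CM^{-1/4}+C_MR^{-1/4}.
\]
The commutator of the interaction with $\widetilde X$ has the matrix element
\[
\tfrac12\la a_xa_y\phi,[a_xa_y,\widetilde X]\psi\ra_V-\tfrac12\la[a_xa_y,\widetilde X^*]\phi,a_xa_y\psi\ra_V .
\]
We add $[\cK,\widetilde X]$, computed with \eqref{eq:B4}. The terms containing $Vf-W$ cancel. The last two terms of \eqref{eq:B4} contribute at most $\eta\sqrt N$, by \eqref{eq:apriori}. Thus
\begin{equation}\label{eq:comm}
\la\phi,[H_N,\widetilde X]\psi\ra=\la\phi,(-p^2X+\Xi)\psi\ra+O(\varepsilon\sqrt N),
\end{equation}
where
\begin{align*}
\Xi&=\frac12\iint W\big(a_x^*a_y^*\Phi^1-(\Phi^2)^*a_xa_y\big)\\
&=\sum_{|k|\le R,\ |q|\le M}\widehat W(k)\big(a_k^*a_{q-k}^*a_qa_p-a_0^*a_q^*a_{p-k}a_{q+k}\big).
\end{align*}
The same estimate holds with $\phi$ and $\psi$ interchanged.

By Theorem \ref{thm:main}(i), all moments of $\cN_+$ in $\psi$ are bounded. So the terms of $\Xi$ or $\Xi^*$ with at most two zero-mode operators are bounded by $C_R$ on $\psi$. The other terms of $\Xi$ add up to
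\[
-\widehat W(p)\big(a_0^*a_0^*a_0a_p+a_0^*a_{-p}^*a_0a_0\big).
\]
Hence, by Lemma \ref{lem:scat},
\[
N^{-1/2}\Xi\psi=-g(b_p+b_{-p}^*)\psi+o(1),\qquad N^{-1/2}\Xi^*\psi=-g(b_p^*+b_{-p})\psi+o(1).
\]
The left side of \eqref{eq:comm} equals $\la(G_N-\lambda)\phi,\widetilde X\psi\ra$. Here $\|(G_N-\lambda)\phi\|\le1+\zeta$, and $(\widetilde X-X)\psi$ and $(\widetilde X-X)^*\psi$ have norm at most $C_M$. Divide \eqref{eq:comm} by $\sqrt N$ and take the supremum over $\phi_0$. Letting $N\to\infty$, then $R\to\infty$, then $M\to\infty$ proves the first line of \eqref{eq:eom}. Interchanging $\phi$ and $\psi$ proves the second.

\emph{Step 2: identification of the limit.}
Let $0=\lambda_{N,1}\le\lambda_{N,2}\le\dots$ be the eigenvalues of $G_N$, with orthonormal eigenvectors $\psi_{N,j}$. The operator $\cD$ has compact resolvent. By \eqref{eq:coercive}, every subsequence therefore has a further subsequence along which $\lambda_{N,j}\to\lambda_j\in[0,\infty]$ for all $j$, and $\psi_{N,j}\to\psi_j$ in $\mathcal F_+$ whenever $\lambda_j<\infty$. Moreover, $\lambda_{N,j}\to\infty$ as $j\to\infty$, uniformly in large $N$.

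On $\mathcal F_+$ we have $b_p=(1-\cN_+/N)^{1/2}a_p$. The moment bounds then give $b_p\psi_{N,j}\to a_p\psi_j$ and $b_p^*\psi_{N,j}\to a_p^*\psi_j$. Combining the two lines of \eqref{eq:eom}, and using $\alpha_p(p^2+g+e_p)=g$, we find
\begin{align*}
(G_N+1)^{-1}(G_N-\lambda_{N,j}+e_p)(b_p+\alpha_pb_{-p}^*)\psi_{N,j}&\to0,\\
(G_N+1)^{-1}(G_N-\lambda_{N,j}-e_p)(b_p^*+\alpha_pb_{-p})\psi_{N,j}&\to0 .
\end{align*}
By the spectral theorem, $A_p\psi_j$ lies in the span of the finitely many $\psi_i$ with $\lambda_i=\lambda_j-e_p$. Likewise, $A_p^*\psi_j$ lies in the span of those with $\lambda_i=\lambda_j+e_p$.

In particular $A_p\psi_1=0$ for all $p$, so $\psi_1=\Omega_B$ up to a phase. By induction, $A_{p_1}^*\cdots A_{p_n}^*\Omega_B$ lies in the span of the $\psi_i$ with $\lambda_i=e_{p_1}+\dots+e_{p_n}$. These vectors are total in $\mathcal F_+$. So $(\psi_j)$ is an orthonormal eigenbasis of $\mathbb H$ with eigenvalues $\lambda_j$. The lemma follows by dominated convergence, using \eqref{eq:coercive}.
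\end{proof}

\subsection{Conclusion of Theorems \ref{thm:main} and \ref{thm:T}}
By Lemma \ref{lem:bog}, $\Gamma_{N,\beta}$ converges in trace norm to the Gibbs state of $\mathbb H$. The ground state converges to $\Omega_B$ up to a phase, which is the case $\beta=\infty$.

For each pair $\pm p$, we pass to the modes $(a_p+a_{-p})/\sqrt2$ and $(a_p-a_{-p})/(i\sqrt2)$. The limiting state is a product of centered Gaussian states of these modes. For such a mode $d$, the quadratures $d+d^*$ and $i(d^*-d)$ are uncorrelated. Their variances are $s_p^-$ and $s_p^+$, because $(1+\alpha_p)/(1-\alpha_p)=e_p/p^2$.

The operator $e^{\kappa d^*d}$ is the normal ordering of $e^{(e^\kappa-1)d^*d}$. By Wick's rule, its expectation is
\[
\prod_\pm\Big(1-\tfrac12(e^\kappa-1)(s_p^\pm-1)\Big)^{-1/2}
\]
as a power series in $e^\kappa-1$. Since $|s_p^--1|\le s_p^+-1$, the expectation is finite exactly when $s_p^+<\coth(\kappa/2)$. The variance $s_p^+$ is largest at $|p|=2\pi$, where it equals $\coth(\kappa_\beta/2)$. The displayed expression is $1+O(|p|^{-4})$ for large $p$.

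So the limiting generating function is the product in \eqref{eq:gen} for $\kappa<\kappa_\beta$, and it is infinite for $\kappa\ge\kappa_\beta$. At $\beta=\infty$ it reduces to the product in Theorem \ref{thm:main}(iii).

Below the threshold, the bounds already proved for a slightly larger $\kappa$ give uniform integrability. This proves \eqref{eq:gen} and Theorem \ref{thm:main}(iii). For $\kappa\ge\kappa_\beta$, the trace diverges by Fatou's lemma. If \eqref{eq:semigroup} held for some $\kappa>\kappa_\beta$, then \eqref{eq:gibbs} would contradict this divergence at a slightly larger $\beta$. Theorem \ref{thm:T} is proved.

It remains to prove Theorem \ref{thm:main}(ii). By the proof of Lemma \ref{lem:bog}, every subsequence of $(\psi_N)$ has a further subsequence converging to a normalized $\psi$ in the range of $\mathbf 1(\mathbb H\le\zeta)$. Such a $\psi$ differs from $\Omega_B$ in only finitely many of the modes above. Enlarge this finite set so that it contains a mode with $\alpha_1=e^{-\kappa_c}$.

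In the Bargmann representation, the corresponding factor of $\psi$ is $\Pi(z)\exp(-\frac12\sum_j\alpha_jz_j^2)$, with a polynomial $\Pi\ne0$. Therefore $\la\psi,e^{\kappa_c\cN_+}\psi\ra$ is at least a positive multiple of
\[
\int|\Pi(e^{\kappa_c/2}z)|^2\exp\Big(-\sum_j\big(|z_j|^2+e^{\kappa_c}\alpha_j\Re z_j^2\big)\Big)\,dz .
\]
The exponent does not depend on $\operatorname{Im}z_1$, so the integral is infinite. Fatou's lemma completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
The upper bound in \eqref{eq:tail} follows from Theorem \ref{thm:main}(i) and Markov's inequality. For the lower bound, take $|p|=2\pi$. In $\Omega_B$ the modes $p$ and $-p$ are equally occupied, and their common occupation is at least $m$ with probability $\alpha_p^{2m}$. Hence
\[
\lim_{N\to\infty}\mathbb P_N(\cN_+\ge n)\ge e^{-\kappa_c(n+1)} .
\]

For \eqref{eq:ld} we may assume $\la\varphi_0,O\varphi_0\ra=0$. For $\lambda>0$ and $\kappa<\kappa_c$,
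\[
\la\psi_N,e^{\lambda\sum_jO_j}\psi_N\ra\le\big\|e^{-\kappa Q/2}e^{\lambda O}e^{-\kappa Q/2}\big\|^N\la\psi_N,e^{\kappa\cN_+}\psi_N\ra .
\]
Take $\limsup N^{-1}\log$, and then let $\kappa\uparrow\kappa_c$. The operator $e^{-\kappa_cQ}$ has the simple top eigenvalue $1$, with gap $1-e^{-\kappa_c}$. Second-order perturbation theory gives
\begin{align*}
\big\|e^{-\kappa_cQ/2}e^{\lambda O}e^{-\kappa_cQ/2}\big\|&=1+\lambda^2\Big(\frac12+\frac1{e^{\kappa_c}-1}\Big)\|O\varphi_0\|^2+O(\lambda^3)\\
&=1+\frac{\lambda^2\sigma_O^2}2+O(\lambda^3),
\end{align*}
because $\coth(\kappa_c/2)=\sqrt{1+4\fa/\pi}$. Markov's inequality with $\lambda=x/\sigma_O^2$ proves \eqref{eq:ld}. \qed

\end{document}
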